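\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}

\title{Finding a $k$-king with a near-optimal number of queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-king} of a tournament is a vertex that reaches every vertex by a directed path of
length at most $k$. Finding one deterministically, by querying the directions of edges, is
equivalent to finding a maximum with error $k$ from imprecise comparisons. Ajtai, Feldman,
Hassidim, and Nelson (2009) showed that on $n$ vertices this takes between
$\Omega(n^{1+1/(2^k-1)})$ and $O(n^{1+1/(3\cdot 2^{k-2}-1)})$ queries. For $k=2$ these bounds are
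due to Shen, Sheng, and Wu (2003).

We determine the exponent for every $k\ge 3$, by showing that
$O\bigl(n\,(n\lg^4 n)^{1/(2^k-1)}\bigr)$ queries suffice. We also show that a logarithmic factor is
unavoidable: for every $k\ge 2$, the number of queries must be
$\Omega\bigl(n\,(n\lg n)^{1/(2^k-1)}\bigr)$. In particular, the lower bound of $\Omega(n^{4/3})$ for
ordinary kings is not tight. The algorithm computes a relaxed kind of king in a small
subtournament and corrects it in one final step.
\end{abstract}

\section{Introduction}

Tournaments describe pairwise contests whose outcomes need not be transitive: for every two
distinct vertices $u,v$, either $u$ \emph{beats} $v$ or $v$ beats $u$. There may be no vertex that
beats all others, but Landau~\cite{Landau} observed that some vertex always reaches all others in
at most two steps. Such a vertex is called a \emph{king}. More generally, a \emph{$k$-king} reaches
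all others in at most $k$ steps. We ask how many edges a deterministic algorithm must query to
find a $k$-king among $n$ vertices. Throughout, $k$ is a constant.

The question also arises in maximum finding with \emph{imprecise comparisons}~\cite{AFHN}. There,
$n$ items have unknown values, and a comparison may be answered arbitrarily if the two values
differ by at most $1$. An algorithm has \emph{error $k$} if it always returns an item whose value is
within $k$ of the maximum. For deterministic algorithms, this is the same task as finding a
$k$-king in the tournament of answers~\cite{AFHN}.

Shen, Sheng, and Wu~\cite{SSW} proved in 2003 that $O(n^{3/2})$ queries suffice to find a king and
that $\Omega(n^{4/3})$ are needed. Ajtai, Feldman, Hassidim, and Nelson~\cite{AFHN} independently
obtained, for all $k\ge2$, the bounds
\[
  O\bigl(n^{1+1/(3\cdot 2^{k-2}-1)}\bigr)\qquad\text{and}\qquad \Omega\bigl(n^{1+1/(2^k-1)}\bigr).
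\]
This leaves a polynomial gap for every $k$. For example, the two exponents are $6/5$ and $8/7$ for
$k=3$, and $12/11$ and $16/15$ for $k=4$.

Later work considered vertices that reach only a fraction of the tournament in two steps. Biswas,
Jayapaul, Raman, and Satti~\cite{BJRS} achieved the fraction $1/2$ with $O(n^{4/3})$ queries. They
also showed that the adversary of~\cite{SSW} cannot yield a better lower bound for kings. Lachish,
Reidl, and Trehan~\cite{LRT} achieved $1/2+2/17$ at the cost of a polylogarithmic factor. Very
recently, Ismaili Alaoui, Lachish, and Mande~\cite{ILM} achieved $1-\eps$, for every fixed $\eps>0$,
with $O(n^{4/3})$ queries.

The algorithm of Ajtai et al.\ replaces the tournament $k-2$ times by a small dominating set, and
then finds a king of what remains. The gap for every $k$ is thus inherited from the gap for $k=2$,
and one might expect that the case $k=2$ has to be resolved first. Our first result shows that it
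can be bypassed.\footnote{We write $\lg$ for the logarithm to base $2$.}

\begin{theorem}\label{thm:upper}
For every fixed $k\ge3$, a $k$-king of an $n$-vertex tournament can be found deterministically with
$O\bigl(n\,(n\lg^4 n)^{1/(2^k-1)}\bigr)$ queries.
\end{theorem}

The optimal exponent is therefore $1+1/(2^k-1)$ for all $k\ge3$. In particular, a maximum with
error $3$ can be found with $O(n^{8/7}\lg^{4/7}n)$ imprecise comparisons.

The plan of the proof resembles that of the saddlepoint algorithm of Dallant, Haagensen, Jacob, Kozma, and
Wild~\cite{DHJKW}. They recurse on a relaxed object, the pseudo-saddlepoint, which always exists
and which carries over from a contracted instance to the original one. The exact answer is
recovered only once, by an inexpensive test at the end. Our relaxed object is a \emph{pseudo-king}:
a vertex that reaches all but a few vertices through a small set of out-neighbours. It carries over
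from a suitably chosen subtournament to the whole tournament. The subtournament can be chosen so
that the fraction of missed vertices drops from a constant to $n^{-\Omega(1)}$, and this makes the
final correction affordable.

The results on approximate kings might suggest that the bound $\Omega(n^{1+1/(2^k-1)})$ is tight up
to a constant factor. Our second result shows that it is not, for any $k$.

\begin{theorem}\label{thm:lower}
For every fixed $k\ge2$, every deterministic algorithm that finds a $k$-king of an $n$-vertex
tournament makes $\Omega\bigl(n\,(n\lg n)^{1/(2^k-1)}\bigr)$ queries in the worst case.
\end{theorem}

For $k=2$ this is $\Omega(n^{4/3}\lg^{1/3}n)$. It improves the lower bound of Shen et al., and shows
that exact kings are asymptotically harder to find than the approximate kings of~\cite{ILM}.

We do not determine the exponent for $k=2$. For $k\ge3$, our two bounds differ by a factor of
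$(\lg n)^{3/(2^k-1)}$. We count only queries: the algorithm uses objects whose existence we prove by
the probabilistic method and which it can find by exhaustive search, and we make no claim about
its running time.

In \S\,\ref{sec:prelim} we define pseudo-kings and describe the final correction.
Theorem~\ref{thm:upper} is proved in \S\,\ref{sec:base} and \S\,\ref{sec:boot}.
Theorem~\ref{thm:lower} is proved in \S\,\ref{sec:lower}, which can be read independently of the
algorithm.

\paragraph{Further related work.}
With randomization, $\Theta(n)$ queries are necessary and sufficient to find a
king~\cite{MPS,MPSS,AGNS}. Abboud, Grossman, Naor, and Solomon~\cite{AGNS} also study finding
several kings. For more on adversarial comparisons, see Acharya et al.~\cite{AFJOS}, and for
algorithms with few rounds, see Trevisan~\cite{Trevisan}.

\section{Preliminaries}\label{sec:prelim}

Let $T$ be a tournament on a set $V$ of $n$ vertices, and let $T[S]$ be the subtournament induced by
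$S\subseteq V$. We write $u\to v$ if $u$ beats $v$, and $N^+[v]$ for the set consisting of $v$ and
the vertices it beats. Let $[m]=\{1,\dots,m\}$. An arc is \emph{known} once it has been queried. A
set $A$ \emph{dominates} a vertex $u$ if $u\in A$ or there is a known arc from $A$ to $u$.

We use two standard inequalities (see e.g.~\cite{BLM}). \emph{Bernstein's inequality} applies to a
sum of independent random variables, each within $K$ of its mean. If the sum has variance at most
$\sigma^2$, then it exceeds its mean by $a$ or more with probability at most
$\exp(-a^2/(2\sigma^2+2Ka/3))$, and the same holds for the lower tail. \emph{McDiarmid's inequality}
applies to a function of at most $N$ independent variables, each of which can change its value by
at most $\lambda$. Such a function falls below its mean by $a$ or more with probability at most
$\exp(-2a^2/(N\lambda^2))$.

\paragraph{Pseudo-kings.}
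An \emph{$(\ell,x)$-pseudo-king} is a vertex $v$ together with a set $B$, its \emph{court}, such
that the known arcs show the following:
\begin{itemize}
  \item $v\in B\subseteq N^+[v]$, and
  \item all but at most $x$ vertices are reachable from $B$ in at most $\ell-1$ steps.
\end{itemize}
We keep track of the court because any other vertex that beats all of $B$ reaches the same
vertices within $\ell$ steps, and this can be checked with only $|B|$ queries.

We need the following known way of finding dominating sets~\cite{AFHN,BJRS}.

\begin{lemma}\label{lem:dom}
Given a set $U$ of $m$ vertices and an integer $1\le s\le\sqrt m$, we can find with at most $2ms$
queries a set $C\subseteq U$ of size at most $3m/s$ that dominates $U$.
\end{lemma}
\begin{proof}
While at least $2s$ vertices remain, query all pairs among $2s$ of them. One of them beats at least
$s$ others. Put it into $C$, and remove it together with the vertices it beat. There are at most
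$m/s$ rounds, each with at most $2s^2$ queries. Finally, put the remaining vertices into $C$. There
are fewer than $2s\le 2m/s$ of them.
\end{proof}

\paragraph{Correcting a pseudo-king.}
A king among the in-neighbours of a vertex is a king of the whole tournament. This familiar fact
underlies the algorithms of~\cite{SSW,AFHN}. We apply the same reasoning to a whole court.

\begin{lemma}\label{lem:correct}
Given a $(3,x)$-pseudo-king with court $B$, we can find a $3$-king with $O(x^{4/3}+|B|^2)$ further
queries.
\end{lemma}
\begin{proof}
Let $v$ be the pseudo-king, and let $U$ be the set of vertices that are not reachable from $B$ by at
most two known arcs. If $U$ is empty, return $v$. Otherwise, apply Lemma~\ref{lem:dom} with
$s=\lfloor|U|^{1/3}\rfloor$. With $O(x^{4/3})$ queries, this gives a set $C\subseteq U$ of size
$O(x^{2/3})$ that dominates $U$. Query all pairs in $B\cup C$, and let $C'$ be the set of vertices of
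$C$ that beat every vertex of $B$.

Let $z=v$ if $C'$ is empty, and otherwise let $z$ be a king of $T[C']$. In both cases
$B\subseteq N^+[z]$, so $z$ reaches $V\setminus U$ within three steps. Every vertex of
$C\setminus C'$ is beaten by a vertex of $B$, so $z$ reaches it within two steps. By its choice, $z$
also reaches $C'$ within two steps. Since $C$ dominates $U$, the vertex $z$ is a $3$-king.
\end{proof}

\paragraph{Reduction to $k=3$.}
Larger values of $k$ are handled by the recursion of Ajtai et al.

\begin{lemma}\label{lem:reduce}
Let $k\ge4$. If Theorem~\ref{thm:upper} holds for $k-1$, then it holds for $k$.
\end{lemma}
\begin{proof}
Assume that $n$ is large, and apply Lemma~\ref{lem:dom} to $V$ with
$s=\lceil(n\lg^4n)^{1/(2^k-1)}\rceil$. A $(k-1)$-king of $T[C]$ is a $k$-king of $T$. Since
$|C|\lg^4|C|=O(s^{2^k-2})$, finding one takes $O(|C|\,s^2)=O(ns)$ queries.
\end{proof}

\section{A baseline algorithm for pseudo-kings}\label{sec:base}

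Call $S\subseteq V$ a \emph{$(\gamma,x)$-council} if every $A\subseteq S$ with
$|A|\ge(\frac12+\gamma)|S|$ dominates all but at most $x$ vertices of $V$. Councils resemble the
ultra-sets of Lachish et al.~\cite{LRT}, which are defined by subsets of half the size and occur in
one case of their analysis. With the slack $\gamma$, we show that a small council can \emph{always}
be found, and that its cost depends only logarithmically on $n/x$.

As in~\cite{LRT,ILM}, we first query the edges of a fixed random-like graph. We then sample $S$ from
an optimal strategy of the symmetric zero-sum game defined by the answers. This is a variant of the
tournament game of~\cite{FR,LLL}, with a cap on the weight of each vertex.

\begin{lemma}\label{lem:council}
For every $\gamma\in(0,\frac14]$ there is a constant $c$ such that the following holds. If $n\ge2$
and $b,x$ are integers with $c\lg n\le b$ and $2b\le x\le n$, then with at most
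$c\,(n^2/b)\ln(en/x)$ queries we can find a $(\gamma,4x)$-council $S$ with $b/2\le|S|\le2b$.
\end{lemma}
\begin{proof}
Let $\delta=\gamma/4$ and $p=108\,\delta^{-2}\ln(en/x)/b$. We take $c$ large enough that $p\le1$ and
$b\ge2/\delta$.

\emph{The queries.} For a graph $G$ on $V$, let $e(A,X)$ be the number of pairs
$(w,u)\in A\times X$ that are adjacent in $G$. We claim that some $G$ with at most $pn^2$ edges
satisfies
\begin{equation}\label{eq:mix}
  \bigl|e(A,X)-p|A|x\bigr|\le\delta pbx
  \qquad\text{whenever } |A|\le2b \text{ and } |X|=x .
\end{equation}
Include each edge independently with probability $p$. For fixed $A$ and $X$, each edge is counted
at most twice in $e(A,X)$, so the variance is at most $2p|A|x\le4pbx$. The mean is
$p|A|x-p|A\cap X|$, which is within $px\le\delta pbx/2$ of $p|A|x$. By Bernstein's inequality,
\eqref{eq:mix} fails for this pair with probability at most
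$2\exp(-\delta^2pbx/36)=2(en/x)^{-3x}$. There are at most $(en/x)^{2x}$ pairs, so \eqref{eq:mix}
fails for some pair with probability at most $2e^{-x}<1/2$. By Markov's inequality, there are more
than $pn^2$ edges with probability at most $1/2$. This proves the claim.

Query all edges of $G$. We make no other queries.

\emph{The game.} For $w,u$ adjacent in $G$, let $M_{w,u}=1$ if $w\to u$ and $M_{w,u}=-1$ otherwise.
All other entries of the matrix $M$ are $0$. Let $P\subseteq[0,1]^V$ be the convex hull of the
indicator vectors of the $b$-element sets. As $M$ is skew-symmetric, $z^{\top}Mz=0$ for all $z$. The
minimax theorem thus gives a vector $y\in P$ with $y^{\top}Mz\ge0$ for all $z\in P$.

Call a vertex $u$ \emph{typical} if
\[
  \sum_w y_wM_{w,u}\ge0\qquad\text{and}\qquad\sum_w y_w|M_{w,u}|\le2pb .
\]
Fewer than $b$ vertices violate the first condition, since the indicator vector $z$ of $b$ such
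vertices would have $y^{\top}Mz<0$. Fewer than $x$ vertices violate the second. Indeed, $y$ is an
average of indicator vectors of $b$-element sets, so by \eqref{eq:mix} the second sum has average at
most $(1+\delta)pb$ over any $x$ vertices $u$.

\emph{The sample.} Put each $w$ into $S$ independently with probability $y_w$, and let
$Y_u=\sum_{w\in S}M_{w,u}$. If $u$ is typical, then $Y_u$ has nonnegative mean and variance at most
$2pb$. By Bernstein's inequality,
\[
  \Pr[Y_u<-\delta pb]\le\exp(-\delta^2pb/5)\le\frac{x}{en}.
\]
So with probability at least $1-1/e$, fewer than $x$ typical vertices have $Y_u<-\delta pb$. By
Chebyshev's inequality, $b/2\le|S|\le2b$ with probability at least $1-4/b\ge7/8$. Fix a set $S$ with
both properties. Then $Y_u\ge-\delta pb$ for all but at most $b+2x\le3x$ vertices $u$.

\emph{The council property.} Let $A\subseteq S$ have size at least $(\frac12+\gamma)|S|$, so that
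$|A|-|S\setminus A|\ge2\gamma|S|\ge4\delta b$. Suppose that more than $4x$ vertices are not dominated
by $A$. Among them we can choose a set $X$ of $x$ vertices with $Y_u\ge-\delta pb$. Every edge of $G$
between $A$ and $X$ points from $X$ to $A$. Hence, by \eqref{eq:mix},
\[
  -\delta pbx\;\le\;\sum_{u\in X}Y_u\;\le\;e(S\setminus A,X)-e(A,X)\;\le\;-4\delta pbx+2\delta pbx,
\]
a contradiction.
\end{proof}

A council need not have a member that beats a $(\frac12+\gamma)$-fraction of it. However, it always
has several members such that any \emph{two} of them together cover this fraction.

\begin{lemma}\label{lem:pairs}
Let $j\ge2$ and $\gamma=1/(40j)$. Every tournament on $s\ge20j$ vertices has vertices
$v_1,\dots,v_j$, not necessarily distinct, with
$|N^+[v_i]\cup N^+[v_{i'}]|\ge(\frac12+\gamma)s$ for all $i\ne i'$.
\end{lemma}
\begin{proof}
If some $v$ has $|N^+[v]|\ge(\frac12+\gamma)s$, take it $j$ times. Otherwise, since the average of
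$|N^+[v]|$ exceeds $s/2$, at least $s/2$ vertices have $|N^+[v]|\ge(\frac12-\gamma)s$. Call these
vertices \emph{good}. Call two vertices $v,w$ \emph{close} if the symmetric difference of $N^+[v]$
and $N^+[w]$ has size at most $\rho=4\gamma s$. If $v$ and $w$ are good and not close, then
$|N^+[v]\cup N^+[w]|\ge(\frac12-\gamma)s+\rho/2=(\frac12+\gamma)s$.

We bound the number of vertices close to a given $v$. Suppose that $q$ of them lie in $N^+[v]$. Each
arc $w\to w'$ among them gives an element $w$ of $N^+[v]\setminus N^+[w']$. Thus
$\binom q2\le q\rho$, and so $q\le2\rho+1$. The same bound holds for those outside $N^+[v]$, where an
arc $w\to w'$ gives an element $w'$ of $N^+[w]\setminus N^+[v]$. In total, at most
$4\rho+2\le20\gamma s$ vertices are close to $v$, including $v$ itself.

We can therefore greedily pick $(s/2)/(20\gamma s)=j$ good vertices, no two of which are close.
\end{proof}

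The two lemmas give our baseline algorithm. The next statement is the theorem of Ismaili Alaoui et
al.~\cite{ILM}, with the size of the court made explicit. Their proof uses sparse regularity and a
theorem of Afek, Gafni, and Linial~\cite{AGL}. We include a short proof from councils, since we need
the bound on the court.

\begin{theorem}[\cite{ILM}]\label{thm:base}
For every fixed $\eps\in(0,1)$, a $(2,\eps n)$-pseudo-king with a court of size $O(n^{2/3})$ can be
found with $O(n^{4/3})$ queries.
\end{theorem}
\begin{proof}
Assume that $n$ is large, as otherwise we can query all pairs. Let $j=\lceil2/\eps\rceil$, and apply
Lemma~\ref{lem:council} with $\gamma=1/(40j)$, $b=\lceil n^{2/3}\rceil$, and
$x=\lfloor n/(2j^2)\rfloor$. Then query all pairs in the council $S$. Both steps take $O(n^{4/3})$
queries.

Apply Lemma~\ref{lem:pairs} to $T[S]$. Let $B_i=N^+[v_i]\cap S$, and let $U_i$ be the set of vertices
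of $V$ not dominated by $B_i$. For $i\ne i'$, the council property of $B_i\cup B_{i'}$ gives
$|U_i\cap U_{i'}|\le4x$. By inclusion-exclusion,
\[
  \sum_{i=1}^j|U_i|\le n+\binom j2\,4x\le2n .
\]
So $|U_i|\le2n/j\le\eps n$ for some $i$, and we return $v_i$ with court $B_i$.
\end{proof}

\section{Bootstrapping through a council}\label{sec:boot}

An ordinary dominating set is of little use for an approximate king, because each missed member may
be the only one to dominate many other vertices. A council can afford to lose almost half of its
members.

\begin{lemma}\label{lem:inherit}
Let $S$ be a $(\frac14,x)$-council of $T$. Then every $(\ell,|S|/4)$-pseudo-king of $T[S]$ is an
$(\ell+1,x)$-pseudo-king of $T$, with the same court.
\end{lemma}
\begin{proof}
Within $\ell-1$ steps, the court reaches a set $A\subseteq S$ of size at least $\frac34|S|$. This set
dominates all but at most $x$ vertices of $V$.
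\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:reduce}, it is enough to treat $k=3$. Assume that $n$ is large, and let
$b=\lceil n^{6/7}\lg^{3/7}n\rceil$. The algorithm has three steps.
\begin{enumerate}
  \item Apply Lemma~\ref{lem:council} with $\gamma=\frac14$ and $x=2b$, to obtain a
  $(\frac14,8b)$-council $S$ of size $\Theta(b)$.
  \item Apply Theorem~\ref{thm:base} to $T[S]$ with $\eps=\frac14$. By Lemma~\ref{lem:inherit}, the
  result is a $(3,8b)$-pseudo-king of $T$. Its court has size $O(b^{2/3})$.
  \item Apply Lemma~\ref{lem:correct} to obtain a $3$-king of $T$.
\end{enumerate}
Step~1 takes $O((n^2/b)\lg n)$ queries, and steps~2 and~3 take $O(b^{4/3})$ each. Both bounds are
$O(n^{8/7}\lg^{4/7}n)=O\bigl(n\,(n\lg^4n)^{1/7}\bigr)$.
\end{proof}

The logarithm enters only in step~1, where $x$ is polynomially smaller than $n$. It disappears if we
may miss a constant fraction of the vertices.

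\begin{corollary}\label{cor:approx}
For every fixed $k\ge2$ and $\eps\in(0,1)$, a $(k,\eps n)$-pseudo-king can be found with
$O(n^{1+1/(2^k-1)})$ queries.
\end{corollary}
\begin{proof}
The case $k=2$ is Theorem~\ref{thm:base}. For $k\ge3$, let $s=n^{1/(2^k-1)}$. Lemma~\ref{lem:council}
with $b=\lceil n/s\rceil$ and $x=\lfloor\eps n/4\rfloor$ gives a $(\frac14,\eps n)$-council $S$ with
$O(ns)$ queries. By induction, we find a $(k-1,|S|/4)$-pseudo-king of $T[S]$ with $O(bs^2)=O(ns)$
queries. Now apply Lemma~\ref{lem:inherit}.
\end{proof}

\section{An improved lower bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Together with Corollary~\ref{cor:approx}, it separates exact
from approximate $k$-kings for every $k\ge2$.

The adversary of~\cite{SSW,AFHN} always lets the vertex with fewer wins win. We keep this rule except
between two vertices with many wins, where we answer at random. In a random tournament, a set of
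less than logarithmic size cannot dominate everything~\cite{Erdos}. For a similar reason, almost
every vertex will miss many others. The algorithm can still concentrate on a few chosen vertices,
so we stop such vertices just before they succeed. The main point is that only few vertices need
to be stopped.

\paragraph{Parameters.}
Fix $k\ge2$, let $n$ be large, and set
\[
  \alpha=\frac{4^{-k}}{50},\qquad
  t=\bigl\lfloor(n\lg n)^{1/(2^k-1)}\bigr\rfloor,\qquad
  Q=\alpha nt .
\]
Consider a deterministic algorithm that makes at most $Q$ queries on every tournament and never
repeats a query. We show that it errs on some tournament. Define
\[
  \theta_j=t^{2^{j-1}}\quad(1\le j\le k),\qquad
  n_j=n/t^{2^j-1}\quad(0\le j\le k).
\]
Then $n_j\theta_j=n_{j-1}$ and $Q/\theta_j=\alpha n_{j-1}$. Further, let
\[
  \lambda=t^{2^{k-1}-1},\qquad
  \Delta=\Bigl\lfloor\frac{n}{4\lambda}\Bigr\rfloor,\qquad
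  N=\Bigl\lfloor\frac Q\Delta\Bigr\rfloor,\qquad
  \kappa=\Bigl\lceil\frac{n}{\lambda\sqrt t}\Bigr\rceil,\qquad
  r=n\,t^{-1/2^{k+1}} .
\]
We have $n/\lambda=n_{k-1}$, $t\lambda^2\le n\lg n$, and
$\Delta\ge n/(5\lambda)\ge\theta_{k-1}^2/(5\lg n)$. It follows that
\begin{equation}\label{eq:params}
  N\lambda\le\frac{Q\lambda}{\Delta}\le5\alpha\,n\lg n
  \qquad\text{and}\qquad
  \bigl\lceil\theta_{k-1}\sqrt t\,\bigr\rceil\le\Delta .
\end{equation}
We write $f\lesssim g$ if $f\le g\cdot(\lg n)^{O(1)}$. All asymptotic estimates below depend only on
$k$, and not on the course of the play.

\paragraph{The adversary.}
The \emph{victims} of a vertex are the vertices it has beaten so far, ordered by the time of the
query. A vertex becomes \emph{noble} with its $\Delta$-th win. There are at most $N$ nobles, and we
call them $v_1,v_2,\dots$ in the order in which they become noble.

A directed path of known arcs is \emph{orderly} if each of its arcs was queried later than the arc
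that follows it on the path. The \emph{realm} $R(v)$ is the set of endpoints of orderly paths of
length exactly $k$ that start at $v$. The first arc of an orderly path is queried last, so $R(v)$
grows only when $v$ itself wins a query.

Some nobles will be \emph{retired}. The adversary fixes a tournament $H$ on $[N]$, to be chosen
later, and answers each query by the first of the following rules that applies.
\begin{itemize}
  \item A1. If at least one of the two vertices is not noble, then the one with fewer wins so far
  wins. Ties are broken by a fixed order.
  \item A2. If exactly one of the two vertices is retired, then it loses.
  \item A3. Otherwise, $v_i$ beats $v_j$ if and only if $i$ beats $j$ in $H$.
\end{itemize}
After each answer, the winner $v$ is retired if it is noble, $|R(v)|>n-r$, and fewer than $\kappa$
vertices have been retired before. Retirement is permanent.

\begin{observation}\label{obs:mono}
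Let $\theta\le\Delta$. If the winner of a query had at least $\theta$ wins before the query, then so
had the loser.
\end{observation}
\begin{proof}
Otherwise the loser is not noble and has fewer wins than the winner, which contradicts A1.
\end{proof}

\paragraph{Growth of neighbourhoods.}
The next three lemmas hold for every $H$ and refer to the end of the play. Let $\Gamma(X)$ be the set
of all victims of vertices in $X$, and let $\Gamma^i$ be the $i$-fold iterate of $\Gamma$. For an
integer $1\le\theta\le\Delta$, Observation~\ref{obs:mono} shows that every victim of a vertex, apart
from its first $\theta$, has at least $\theta$ wins. At most $Q/\theta$ vertices have that many, so
\begin{equation}\label{eq:growth}
  |\Gamma(X)|\le\theta|X|+Q/\theta .
\end{equation}
Estimates of this kind are the basis of the earlier lower bounds~\cite{SSW,AFHN}.

\begin{lemma}\label{lem:growth}
Let $0\le j\le k-1$.
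\begin{enumerate}
  \item[(a)] Every vertex $v$ has $|\Gamma^j(\{v\})|\lesssim n_{k-j}$.
  \item[(b)] If $|X|\lesssim n_j/\sqrt t$, then $|\Gamma^j(X)|=o(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $1\le i\le k-1$ and $0\le a\le\frac12$. By \eqref{eq:params}, we may use \eqref{eq:growth} with
$\theta=\lceil\theta_it^{a/2}\rceil$. This gives
\begin{equation}\label{eq:step}
  |X|\lesssim n_it^{-a}\quad\Longrightarrow\quad|\Gamma(X)|\lesssim n_{i-1}t^{-a/2}.
\end{equation}
In (a), the case $j=0$ holds because $n_k\ge1/\lg n$. The case $j=1$ follows from \eqref{eq:growth}
with $\theta=\Delta$, together with \eqref{eq:params}. The other cases follow from \eqref{eq:step}
with $a=0$. For (b), apply \eqref{eq:step} $j$ times, starting with $a=\frac12$. We get
$|\Gamma^j(X)|\lesssim nt^{-1/2^{j+1}}\le nt^{-1/2^k}$, which is smaller than $r$ by a power of $n$.
\end{proof}

It follows that paths which are not orderly contribute very little.

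\begin{lemma}\label{lem:orderly}
For every vertex $v$, only $o(r)$ vertices outside $R(v)$ are reachable from $v$ by at most $k$ known
arcs.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:growth}(a), the number of vertices reachable by fewer than $k$ arcs is
$\lesssim n/t$, and hence $o(r)$. Now let $v=x_k\to x_{k-1}\to\dots\to x_0$ be a path that is not
orderly. For some $1\le j\le k-1$, the arc $x_{j+1}\to x_j$ was queried before $x_j\to x_{j-1}$. We
count the possible endpoints $x_0$ for each fixed $j$. Let $\theta=\lceil\theta_j\sqrt t\,\rceil$,
which is at most $\Delta$.

Case 1: $x_j$ is one of the first $\theta$ victims of $x_{j+1}$. By Lemma~\ref{lem:growth}(a), the
number of possibilities for $x_j$ is
\[
  \lesssim n_{j+1}\theta_j\sqrt t=n_j\sqrt t/\theta_j\le n_j/\sqrt t .
\]
By Lemma~\ref{lem:growth}(b), this leaves $o(r)$ possibilities for $x_0$.

Case 2: $x_{j+1}$ already had $\theta$ wins when it beat $x_j$. By Observation~\ref{obs:mono}, so had
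$x_j$. As $x_j$ beat $x_{j-1}$ later, $x_{j-1}$ has at least $\theta$ wins too. So there are at most
$Q/\theta\le n_{j-1}/\sqrt t$ possibilities for $x_{j-1}$, and again $o(r)$ for $x_0$.
\end{proof}

For the remaining paths we need a bound without logarithmic losses.

\begin{lemma}\label{lem:cover}
There is a set $Z$ with $|Z|\le n/8$, and for each vertex $w$ a set $\Lambda(w)$ with
$|\Lambda(w)|\le\lambda$, such that $\Gamma^{k-1}(\{w\})\subseteq\Lambda(w)\cup Z$. In particular,
while a vertex has at most $\Delta$ wins, its realm has size at most $3n/8$.
\end{lemma}
\begin{proof}
Let $\Lambda_0(w)=\{w\}$. For $1\le j\le k-1$, let $\Lambda_j(w)$ be the union of the sets
$\Lambda_{j-1}(w')$ over the first $\theta_j$ victims $w'$ of $w$ (all of them, if there are fewer).
Then $|\Lambda_j(w)|\le t^{2^j-1}$. We take $\Lambda(w)=\Lambda_{k-1}(w)$. Let $Z$ be the union of the
sets $\Lambda_{j-1}(w')$, over all $1\le j\le k-1$ and all $w'$ with at least $\theta_j$ wins. Then
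\[
  |Z|\le\sum_{j=1}^{k-1}\frac{Q}{\theta_j}\,t^{2^{j-1}-1}=(k-1)\alpha n\le n/8 .
\]

Consider a walk $w=x_{k-1}\to\dots\to x_0$ of known arcs. If each $x_{j-1}$ is one of the first
$\theta_j$ victims of $x_j$, then $x_0\in\Lambda(w)$. Otherwise, take the smallest $j$ for which this
fails. Then $x_0\in\Lambda_{j-1}(x_{j-1})$, and $x_{j-1}$ has at least $\theta_j$ wins by
Observation~\ref{obs:mono}. Thus $x_0\in Z$. The last claim follows from $\Delta\lambda+|Z|\le3n/8$.
\end{proof}

\paragraph{Choosing $H$.}
The sets of Lemma~\ref{lem:cover} depend on $H$, since the algorithm adapts to the answers. We handle
this by a union bound over all their possible values. The bound would fail for a single retired
vertex, but it succeeds for $\kappa$ of them together.

\begin{lemma}\label{lem:few}
For some tournament $H$, fewer than $\kappa$ vertices are retired.
\end{lemma}
\begin{proof}
Choose $H$ uniformly at random. For $i\in[N]$, let $R_i$ be the realm of $v_i$ at the moment it
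becomes noble, or $R_i=\emptyset$ if there is no $i$-th noble. Up to that moment, the adversary
consults only arcs of $H$ within $[i-1]$. So $R_i$ is a function of these arcs. By
Lemma~\ref{lem:cover}, $|R_i|\le3n/8$ always holds.

A \emph{scenario} is a tuple $(I,Z,L_1,\dots,L_N)$, where $I\subseteq[N]$ has size $\kappa$, the set
$Z\subseteq V$ has size at most $n/8$, and each $L_j\subseteq V$ has size at most $\lambda$. By
\eqref{eq:params}, the number of scenarios is at most
$2^N\,2^n\,(n+1)^{N\lambda}=\exp(O(n\lg^2n))$. For a scenario and $i\in I$, let $F_i$ be the event that
fewer than $r$ vertices lie outside the set
\begin{equation}\label{eq:set}
  R_i\;\cup\;Z\;\cup\;\bigcup_{j\in I}L_j\;\cup
  \bigcup_{\substack{j\notin I\\ i\text{ beats }j\text{ in }H}}L_j .
\end{equation}

Suppose that $\kappa$ vertices are retired, and let $I$ be the set of their indices. Take $Z$ and
$L_j=\Lambda(v_j)$ from Lemma~\ref{lem:cover}, with $L_j=\emptyset$ if there is no $j$-th noble. Once
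$v_i$ is noble, it beats only nobles, and it beats $v_j$ with $j\notin I$ only if $i$ beats $j$ in $H$.
So the set \eqref{eq:set} contains the final realm of $v_i$, and $F_i$ occurs for all $i\in I$. It thus
suffices to bound, for each fixed scenario, the probability that all the events $F_i$ occur.

Fix a scenario and expose $H$ in stages. First expose the arcs with both ends in $I$ or both ends
outside $I$. Then, for each $i\in I$ in increasing order, expose the arcs between $i$ and
$[N]\setminus I$. The set $R_i$ is determined before the stage of $i$, and the event $F_i$ is
determined after it. Condition on everything exposed before the stage of $i$.

By \eqref{eq:params}, at most $n/4$ vertices belong to more than $20\alpha\lg n$ of the sets $L_j$.
Discard these vertices, and also those in $R_i\cup Z\cup\bigcup_{j\in I}L_j$. As
$\kappa\lambda=o(n)$, the number of remaining vertices is at least
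\[
  n-n/4-3n/8-n/8-o(n)\ge n/5 .
\]
A remaining vertex $u$ lies outside \eqref{eq:set} if $i$ loses in $H$ to every $j$ with $u\in L_j$.
This has probability at least $n^{-20\alpha}$. So the expected number of vertices outside
\eqref{eq:set} is at least $n^{1-20\alpha}/5$. This exceeds $2r$, because $20\alpha=0.4\cdot4^{-k}$,
whereas $t\ge n^{1/2^k}$ gives $r\le n^{1-0.5\cdot4^{-k}}$.

Each of the at most $N$ arcs exposed in this stage changes the number of vertices outside
\eqref{eq:set} by at most $\lambda$. By McDiarmid's inequality, the conditional probability of $F_i$
is at most $\exp(-2r^2/(N\lambda^2))$. Hence all $\kappa$ events occur with probability at most
$\exp(-2\kappa r^2/(N\lambda^2))$. Using $r^2\ge n^2t^{-1/4}$, $N\lambda\le n\lg n$, and
$t\lambda^2\le n\lg n$, we get
\[
  \frac{\kappa r^2}{N\lambda^2}
  \;\ge\;\frac{n}{\lambda\sqrt t}\cdot\frac{n^2t^{-1/4}}{\lambda\,n\lg n}
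  \;=\;\frac{n^2\,t^{1/4}}{t\lambda^2\lg n}
  \;\ge\;\frac{n\,t^{1/4}}{\lg^2n}.
\]
This grows faster than $n\lg^2n$, so the sum over all scenarios is less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run the algorithm against the adversary, with $H$ as in Lemma~\ref{lem:few}. We claim that in the
end every vertex $v$ has $|R(v)|\le n-r+o(r)$.

If $v$ is not noble, this follows from Lemma~\ref{lem:cover}. If $v$ is noble but not retired, then
$|R(v)|\le n-r$, because the limit of $\kappa$ retirements is never reached. Now let $v$ be retired.
By the same two arguments, its realm had size at most $n-r$ just before the win that caused its
retirement. After that win, $v$ beats only retired vertices, by A1 and A2. So the rest of its realm
lies in $\Gamma^{k-1}(X)$ for a set $X$ of size at most $\kappa\lesssim n_{k-1}/\sqrt t$. The claim
follows from Lemma~\ref{lem:growth}(b).

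Let $v$ be the output of the algorithm, and let $d(u)$ be the distance from $v$ to $u$ along known
arcs, possibly infinite. By the claim and Lemma~\ref{lem:orderly}, some vertex $u$ has $d(u)>k$.
Orient every unqueried pair from its endpoint with larger $d$ to its endpoint with smaller $d$,
breaking ties arbitrarily. This does not decrease any distance from $v$. On the resulting tournament
the algorithm receives the same answers and returns $v$, which is not a $k$-king.

A correct algorithm therefore needs more than $Q=\Omega\bigl(n\,(n\lg n)^{1/(2^k-1)}\bigr)$ queries.
\end{proof}

\end{document}
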